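\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[textwidth=442pt,textheight=646pt,a4paper]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tor}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}

\title{Does a Universe Need Any Symmetry to Stay Nearly Flat?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It has been argued that classical cosmology has no flatness problem: the density parameter $\Omega$ necessarily starts at $1$, and for $\Lambda>0$ it stays near $1$ if a certain constant of the motion, $\alpha$, is large. This argument has relied on exact FLRW symmetry. Here both statements are proved for the full Einstein equations without any symmetry, for any finite mixture of non-interacting fluids with $0\leq P/\rho\leq 1/3$. Every complete three-geometry with bounded curvature and curvature derivatives, of any topology, is shown to be the initial geometry of a unique universe with an isotropic Big Bang. If a suitably generalized $\alpha$ exceeds a threshold, which depends only on the equations of state, this universe is future complete and $\Omega-1$ is of order $\alpha^{-1/3}$ everywhere and at all times. The largest deviation along each worldline is determined up to an error of order $\alpha^{-2/3}$, and both exponents are optimal. The proof also solves the initial value problem at an isotropic singularity for inhomogeneous dust, a case left open by Anguige and Tod.
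\end{abstract}

\section{Introduction}

\begin{quote}
$[\cdots]$ small portions of space are in fact of a nature analogous to little hills on a surface which is on the average flat $[\cdots]$\\
W. K. Clifford \cite{Clifford}
\end{quote}

\noindent Clifford took it for granted that, if space is curved at all, its curvature varies from place to place. The modern debate on the flatness of space has been conducted almost entirely within the Friedmann-Lema\^itre-Robertson-Walker (FLRW) models, in which it does not. It was for these models that Dicke and Peebles \cite{DiPe} found it puzzling that the density parameter, $\Omega$, should be close to $1$. It is also for these models that the puzzle has been contested by Lake \cite{Lake}, Adler and Overduin \cite{AdOv}, Helbig \cite{Helbig} and Holman \cite{Holman}.

Holman distinguishes two dynamical arguments for a flatness problem and rejects both. The \emph{fine-tuning argument} fails because $\Omega\to1$ at the Big Bang of every relevant FLRW model. The \emph{instability argument} fails because, for $\Lambda>0$, a large value of Lake's constant of the motion $\alpha$ keeps $\Omega$ near $1$ forever. What remains to be explained, he concludes, is the FLRW symmetry itself. Following Penrose \cite{Penrose}, he traces it to a condition on the Weyl curvature of the initial singularity.

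This leaves a gap. Once the symmetry is dropped, $\alpha$ is no longer conserved, the curvature has infinitely many degrees of freedom, and gravitational instability has infinitely many e-folds of expansion in which to act on them. Permanent near-flatness could then be an artefact of the symmetry. The purpose of this paper is to prove that it is not. The only feature of the FLRW models to be retained is the isotropic character of the singularity, which keeps the Weyl tensor finite but leaves the initial three-geometry free.

Such singularities go back to Lifshitz and Khalatnikov \cite{LK}. Their early-time asymptotics, including the limit $\Omega\to1$, were studied by Goode and Wainwright \cite{GW} and by Lim et al.\ \cite{LEUW}. Existence for a short time was proved for radiation by Newman and Claudel \cite{Newman}, and for a single fluid with $0<P/\rho\leq1$ by Anguige and Tod \cite{AT}, who could treat dust only under spatial homogeneity. Tod \cite{Tod} followed homogeneous models with $\Lambda>0$ from the singularity to future infinity. The nonlinear stability theorems for $\Lambda>0$ \cite{Future} need no symmetry, but start from a regular hypersurface with data close to those of a FLRW model. Closest to the present work is that of Wiseman and Withers \cite{WW}. They constructed a gradient expansion for dust with $\Lambda>0$, whose small parameter is essentially $\alpha^{-1/3}$, and found the terms they computed to be bounded at all times. Their expansion anticipates the leading behaviour established below in the case of dust, but it is formal, with no existence proof or bound on the remainder.

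Section \ref{setup} describes the class of models. Section \ref{flat} states the main theorem and applies it to the two flatness arguments, and section \ref{proof} contains the proof. Geometrized units ($G_{\mathrm N}=c=1$) are used.

\section{Cosmologies with an Isotropic Beginning}\label{setup}

\noindent Let $\Lambda\geq0$, and let matter consist of $M\geq1$ non-interacting perfect fluids with $P_I=w_I\rho_I$, where the $w_I$ are distinct constants in $[0,1/3]$. Given constants $m_I>0$, define $a(\eta)$ by $a(0)=0$, $a>0$ for $\eta>0$, and
\begin{equation}\label{clock}
\cH^2:=\Big(\frac{a'}{a}\Big)^2=\Phi^2+\frac{\Lambda a^2}{3},\qquad \Phi^2:=\sum_I\Phi_I^2,\qquad \Phi_I^2:=\frac{8\pi}{3}\,m_I\,a^{-1-3w_I},
\end{equation}
where a prime denotes $\partial_\eta$. The function $a$ increases to infinity on an interval $(0,\eta_\infty)$, which is finite exactly when $\Lambda>0$. The models to be considered have the following features.
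\begin{itemize}
\item[(i)] On the product of an interval with a three-manifold $\Sigma$, the metric is
\begin{equation}\label{metric}
g=a^2\hat g,\qquad \hat g=-d\eta^2+h(\eta),\qquad K:=\tfrac12h^{-1}h'.
\end{equation}
The curves of constant $x\in\Sigma$ are geodesics with proper time $\tau=\int a\,d\eta$. They will be called the \emph{fundamental worldlines}.\footnote{Although Eq.\ (\ref{clock}) is the flat Friedmann equation, no flatness is assumed by using it. It only fixes a time coordinate and a conformal factor, and any metric in synchronous form can be written as in (\ref{metric}).}
\item[(ii)] The densities and four-velocities are parametrized by functions $\zeta_I$ and spatial vectors $q_I$,
\begin{equation}\label{fluidvar}
\rho_I=m_I\big(a^{-3}e^{\zeta_I}\big)^{1+w_I},\qquad \hat u_I:=a\,u_I=\big(1+\tfrac12|q_I|_h^2\big)\partial_\eta+\big(1+\tfrac14|q_I|_h^2\big)^{1/2}q_I.
\end{equation}
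Dust, if present, moves along the fundamental worldlines and so has $q_I=0$.
\item[(iii)] As $\eta\to0$, the metric $h$ tends to a Riemannian metric $h_0$, while $K$, $\zeta_I/\eta$ and $q_I/\eta$ tend to zero. The limits hold locally uniformly, with all spatial derivatives.
\end{itemize}
A smooth solution of the Einstein-Euler equations with these features is said to \emph{start isotropically from} $h_0$. The FLRW models with a Big Bang, curved or not, are the examples in which $h_0$ has constant curvature.

A fundamental observer measures a Hubble rate $H=(\cH+\frac13\tr K)/a$, a total energy density $\mu$, and hence a density parameter $\Omega:=(8\pi\mu+\Lambda)/3H^2$. Let $R$ denote scalar curvature and $K^\circ$ the trace-free part of $K$. The Hamiltonian constraint then reads
\begin{equation}\label{Omega}
\Omega-1=\frac{R(h)-|K^\circ|^2}{6\,(\cH+\frac13\tr K)^2}.
\end{equation}

The following bounds hold for all $m_I$ and $\Lambda$:
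\begin{equation}\label{Hbounds}
\Phi\leq\frac2\eta,\qquad\qquad \frac1\eta\leq\cH\leq\frac2\eta+\frac1{\eta_\infty-\eta}.
\end{equation}
Indeed, $a\Phi^2$ is non-increasing, so $\eta=\int_0^a db/(b\cH(b))\leq2/\Phi$. For $\Lambda>0$ one similarly has $\eta_\infty-\eta\leq(\Lambda a^2/3)^{-1/2}$, and the upper bound on $\cH$ follows. Differentiating Eq.\ (\ref{clock}) gives $|\cH'|\leq\cH^2$, which implies the lower bound because $1/\cH$ vanishes at $\eta=0$. Two consequences will be important. First, for $\Lambda>0$,
\begin{equation}\label{Hstar}
\cH_*:=\min\cH\quad\mbox{satisfies}\quad 0<\cH_*\leq6/\eta_\infty .
\end{equation}
Second, for any comoving wavenumber $\xi>0$, the conformal time spent outside the Hubble radius obeys
\begin{equation}\label{weak}
\big|\{\eta:\ \cH(\eta)>\xi\}\big|\leq6/\xi .
\end{equation}

\section{Problems of Flatness without Symmetry}\label{flat}

\noindent The place of the FLRW curvature constant is now taken by the function $k(x):=R(h_0)(x)/6$. Tensor norms in this section refer to $h_0$, and $|\Riem|$ is normalized to equal $1$ on the unit sphere.

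\begin{theorem}
There are an integer $N$ and constants $\kappa_0\in(0,1]$ and $C$, depending only on the $w_I$, with the following property. Let $(\Sigma,h_0)$ be a smooth, complete Riemannian three-manifold such that
\begin{equation}\label{hyp}
|\nabla^i\Riem(h_0)|\leq\kappa\,\ell^{-2-i},\qquad 0\leq i\leq N,
\end{equation}
for some $\ell>0$ and $\kappa\leq\kappa_0$. Then on $0<\eta<\min(\ell,\eta_\infty)$ there is exactly one solution that starts isotropically from $h_0$. It satisfies, at every point,
\begin{gather}
|h-h_0|+\eta|K|+\ell^2|\Ric(h)-\Ric(h_0)|+\sum_I\big(|\zeta_I|+|q_I|\big)\leq C\kappa\,\frac{\eta^2}{\ell^2},\label{main1}\\
\big|\cH^2(\Omega-1)-k(x)\big|\leq C\kappa\,\frac{\eta^2}{\ell^4}.\label{main2}
\end{gather}
If $\eta_\infty\leq\ell$, the solution is future causally geodesically complete. If every $w_I$ equals $0$ or $1/3$, the metric $\hat g$ extends smoothly to $\eta=0$.
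\end{theorem}

\noindent No lower bound on the injectivity radius is required, and $\Sigma$ need not admit any metric of constant curvature.

\subsection{The Fine-Tuning Argument Revisited}

\noindent Every smooth metric on a closed manifold satisfies (\ref{hyp}) if $\ell$ is taken small enough. Every such metric is therefore the initial geometry of a universe in which
\begin{equation}\label{early}
\Omega-1=\frac{k(x)+O(\eta^2)}{\cH^2}\qquad\mbox{as }\eta\to0 .
\end{equation}
The extreme early closeness of $\Omega$ to $1$ comes entirely from the factor $\cH^{-2}\leq\eta^2$. It excludes no initial geometry, so it cannot be evidence that $h_0$ was adjusted. The special case $M=1$, $w_1=0$, $\Lambda=0$ of the theorem supplies the existence and uniqueness statement for inhomogeneous dust that is missing from Ref.\ \cite{AT}.

\subsection{The Instability Argument Revisited}

\noindent Now let $\Lambda>0$. Call $L$ a \emph{curvature radius} of $h_0$ if $|\nabla^i\Riem(h_0)|\leq L^{-2-i}$ for $0\leq i\leq N$, and put
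\begin{equation}\label{alpha}
\alpha:=(L\cH_*)^6 .
\end{equation}
Thus $\alpha^{1/6}$ compares $L$ with the largest comoving Hubble radius of Eq.\ (\ref{clock}). For dust, minimizing that expression gives $\cH_*^6=16\pi^2m^2\Lambda$. For a dust FLRW model with $k=\pm1$ and $L=1$, the quantity (\ref{alpha}) is therefore exactly Lake's constant, $27\Omega_{\mathrm m}^2\Omega_\Lambda/4|\Omega_k|^3$.

\begin{corollary}
There are constants $\alpha_0$ and $C$, depending only on the $w_I$, such that the following holds. If $h_0$ is complete and $\alpha\geq\alpha_0$, the universe that starts isotropically from $h_0$ expands forever and is future complete. Along every fundamental worldline,
\begin{equation}\label{sup}
\Big|\sup_{0<\tau<\infty}|\Omega-1|\;-\;\frac{|k(x)|}{\cH_*^2}\Big|\leq C\alpha^{-2/3},\qquad\mbox{where}\quad\frac{|k(x)|}{\cH_*^2}\leq\alpha^{-1/3}.
\end{equation}
The shear in units of $H$, the spatial sectional curvatures in units of $H^2$, the density contrasts and the fluid tilts are at most $C\alpha^{-1/3}$ throughout spacetime.
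\end{corollary}

\begin{proof}
Condition (\ref{hyp}) holds with $\kappa=\kappa_0$ and $\ell=\kappa_0^{1/2}L$. By (\ref{Hstar}), $\eta_\infty^2/\ell^2\leq36\,\kappa_0^{-1}\alpha^{-1/3}$, so $\eta_\infty\leq\ell$ once $\alpha\geq(36/\kappa_0)^3$. Dividing (\ref{main2}) by $\cH^2\geq\cH_*^2$ gives $|\Omega-1-k/\cH^2|\leq C\alpha^{-2/3}$, and (\ref{sup}) follows. The other claims follow from (\ref{main1}) and $1/\cH\leq\eta\leq\eta_\infty$, since in three dimensions the Ricci tensor determines the curvature.
\end{proof}

The hypothesis is a one-sided inequality, and every closed geometry meets it at a sufficiently large scale. Replacing $h_0$ by $c^2h_0$ multiplies $\alpha$ by $c^6$. For a closed dust universe of any given shape, the hypothesis is thus simply a lower bound on $\Lambda$ times the square of the total mass. It is also stable, since the strict inequality $\alpha>\alpha_0$ survives $C^{N+2}$-small changes of $h_0$.

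\subsubsection*{Sharpness}

\noindent In a FLRW model with $k=\pm1$ and $L=1$, the Friedmann equation gives $\Omega-1=k/(\cH^2-k)$, with $\cH$ evaluated from Eq.\ (\ref{clock}) at that model's own scale factor. Hence, assuming $\alpha>1$ if $k=+1$,
\begin{equation}\label{exact}
\sup|\Omega-1|=\frac1{\alpha^{1/3}-k}=\alpha^{-1/3}+k\,\alpha^{-2/3}+O(\alpha^{-1}).
\end{equation}
Neither the leading term nor the order of the error in (\ref{sup}) can therefore be improved. Equation (\ref{exact}) also shows that large $\alpha$ is necessary for permanent near-flatness with either sign of curvature.\footnote{In particular, hyperbolic models with small $\alpha$ expand forever and yet pass through $\Omega\approx0$. The statement in section 3.2 of Ref.\ \cite{Holman}, that ever-expanding models which are not always nearly flat must be elliptic with $\alpha\approx1$, has to be qualified accordingly.}

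\section{From Initial Conditions to Future Infinity}\label{proof}

\noindent The obstacle to a proof is that the field equations contain terms of size $\cH$, and the number of e-folds, $\int\cH\,d\eta$, diverges at both ends of time. It will be seen that the only such terms which can cause growth are equal, by the constraints, to spatial derivatives. A mode of wavenumber $\xi$ therefore grows at a rate of order $\min(\xi,\cH)$ at most. By (\ref{weak}), its total amplification is then bounded by a fixed power of $\xi$, which costs only finitely many derivatives.\footnote{Dividing time into frequency-dependent zones is a familiar device for hyperbolic equations with singular coefficients \cite{CDK}. The slowly varying weights used below are a version of Tao's frequency envelopes \cite{Tao}.}

Rescaling $\eta$, $h$, $a$ and the $m_I$ sets $\ell=1$. Put $\eta_1:=\min(1,\eta_\infty)$. Until subsection \ref{glue}, space is the torus $\tor=(\mathbb R/20\mathbb Z)^3$. Constants may depend on the $w_I$, but not on $m_I$, $\Lambda$ or the starting time.

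\subsection{The Field Equations}

\noindent Let $e_0=\partial_\eta$, and let $e_i=e_i^m\partial_m$ be an $h$-orthonormal frame propagated by
\begin{equation}\label{eeq}
e_i'=-K_{ij}e_j .
\end{equation}
This frame is $\hat g$-parallel along $e_0$. Write the connection of $h$ as $h(\nabla_{e_i}e_j,e_k)=\epsilon_{jkl}n_{il}$, and set
\begin{equation}\label{fdef}
b_I:=\tfrac32(1-w_I^2)\Phi_I^2,\qquad f_I:=\Big(b_I+\frac1{M\eta^2}\Big)^{1/2},\qquad \phi_I:=f_I\,(\zeta_I,q_I).
\end{equation}
Tensors are expressed in the frame, and the entry $q_I$ is omitted for dust. By (\ref{Hbounds}), and because $b_I$ decreases,
\begin{equation}\label{fbounds}
\Phi_I\leq f_I,\qquad \frac1{\sqrt M\,\eta}\leq f_I\leq\frac{\sqrt7}{\eta},\qquad f_If_I'\leq-\frac1{M\eta^3}.
\end{equation}
The unknown is $U:=(e_i^m-\delta_i^m,\,n,\,K,\,\phi_1,\dots,\phi_M)$.

Call a function of $(\eta,U)$ \emph{regular} if it is analytic for $0<\eta<\eta_1$ and if it and each of its $U$-derivatives are bounded on bounded sets of $U$, uniformly in $\eta$, $m_I$ and $\Lambda$. The symbol $\cQ$ stands for regular functions that vanish at $U=0$. By (\ref{fbounds}), analytic functions of $(\zeta_I,q_I)$ are regular. Such a function gives a $\cQ$ when multiplied by $f_I$ if it vanishes at the origin, and when multiplied by $\Phi_I^2$ if it vanishes there to second order.

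\subsubsection*{Gravity}

\noindent The frame components of the stress-energy tensor are
\[
8\pi T_{ab}=3\sum_I\Phi_I^2\,e^{(1+w_I)\zeta_I}\big[(1+w_I)\hat u_{Ia}\hat u_{Ib}+w_I\hat g_{ab}\big],
\]
and the shape operator of the slices in the metric $g$ is $(\cH\mathbf 1+K)/a$. Insert these into the $3+1$ equations, and subtract Eq.\ (\ref{clock}) and its consequence $\cH'+2\cH^2=\frac32\sum_I(1-w_I)\Phi_I^2+\Lambda a^2$. The constraints and the evolution equation become
\begin{align}
R(h)&=Z_0+\cQ, & Z_0&:=6\sum_I(1+w_I)\Phi_I^2\zeta_I-4\cH\tr K,\label{ham}\\
e_jK_{ij}-e_i\tr K&=Z_i+\cQ, & Z_i&:=-3\sum_I(1+w_I)\Phi_I^2q_{Ii},\label{mom}
\end{align}
\begin{equation}\label{adm}
K'+\Ric(h)=-2\cH K+\Big(\sum_Ib_I\zeta_I-\cH\tr K\Big)\mathbf 1+\cQ .
\end{equation}

Put $(\curl X)_{ij}:=\epsilon_{ikl}e_kX_{lj}$. The Einstein tensor of $h$ is the double dual of its curvature, so Cartan's structure equation gives $\Ric-\frac12R\,\mathbf 1=\curl n+\cQ$. In particular, $R=-2\tr\curl n+\cQ$. Varying the connection gives
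\[
\epsilon_{jkl}n_{il}'=\nabla_jK_{ik}-\nabla_kK_{ij}-K_{ip}\epsilon_{jkl}n_{pl},
\]
that is, $n_{ij}'=(\curl K)_{ji}+\cQ$. Since $K$ is symmetric,
\[
(\curl K)_{ji}-(\curl K)_{ij}=-\epsilon_{ijp}\,(e_lK_{pl}-e_p\tr K).
\]
Substituting the constraints therefore yields
\begin{align}
K'+\sym\curl n&=-2\cH K+\Big(\sum_Ib_I\zeta_I-\cH\tr K\Big)\mathbf 1-\tfrac12Z_0\mathbf 1+\cQ,\label{Keq}\\
n_{ij}'-(\curl K)_{ij}&=-\epsilon_{ijp}Z_p+\cQ .\label{neq}
\end{align}
As for Maxwell's equations, the principal part is symmetric, because the symbol of $\curl$ is antisymmetric. In vacuum, this use of the constraints in a parallel frame is due to Fournodavlos and Smulevici \cite{FS}.

\subsubsection*{Matter}

\noindent Drop the label $I$. In terms of $\hat g$, the equations of a fluid are
\[
\hat\nabla\cdot(e^\zeta\hat u)=0,\qquad \hat\nabla_{\hat u}\hat u+\Pi\,\hat\nabla\big(w\zeta+(1-3w)\ln a\big)=0,
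\]
where $\Pi$ projects orthogonally to $\hat u$. For dust they reduce to $\zeta'=-\tr K$. For $w>0$, introduce the vectors $J_i:=\partial\hat u/\partial q_i$. They span the orthogonal complement of $\hat u$, and (\ref{fluidvar}) gives $J_i^0=q_i$. Contracting the second equation with $J_i/w$, and letting vectors act as derivatives, one finds
\begin{equation}\label{euler}
\begin{aligned}
\hat u(\zeta)+J_j(q_j)&=-\tr K+\dots,\\
J_i(\zeta)+w^{-1}\hat g(J_i,J_j)\,\hat u(q_j)&=-w^{-1}(1-3w)\cH q_i+\dots
\end{aligned}
\end{equation}
The omitted terms are linear in $(K,n)$, with coefficients that are analytic in $q$ and vanish at $q=0$.

The system (\ref{euler}) is symmetric. The matrix $S_I(q)$ multiplying its time derivatives is positive definite for all $q$, because $(J^0)^2\leq((\hat u^0)^2-1)\,\hat g(J,J)$ whenever $J\perp\hat u$. At $q=0$ it equals $\mathrm{diag}(1,w^{-1}\mathbf 1)$. Multiplying (\ref{euler}) by $fS_I^{-1}$ gives
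\begin{equation}\label{phieq}
\phi'+A_I^m\partial_m\phi=\frac{f'}f\,\phi-\big(f\tr K,\ (1-3w)\cH fq\big)+(1-3w)\cH fF(q)+\cQ,
\end{equation}
where $A_I^m$ is regular and $F$ is analytic and vanishes to second order at $q=0$. The dust equation has the same form, with $S_I=1$, $A_I^m=0$ and no $q$.

\subsubsection*{The Complete System}

\noindent Equations (\ref{eeq}), (\ref{Keq}), (\ref{neq}) and (\ref{phieq}) combine into
\begin{equation}\label{sys}
U'+A^m(\eta,U)\partial_mU=\cD(\eta)U+\cB(\eta)U+\cN+\cQ .
\end{equation}
Here $\cB U$ consists of the terms in $Z_0$ and $Z_p$, $\cN$ consists of the terms in $F$, and $\cD U$ consists of the remaining linear terms displayed on the right of (\ref{Keq}) and (\ref{phieq}). Let $S$ be the block-diagonal matrix equal to the identity on $(e,n,K)$ and to $S_I$ on $\phi_I$, and let $S_0$ be its value at $U=0$. The matrices $SA^m$ are regular and symmetric.

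Fix $\varepsilon_0>0$ so small that $|U|\leq\varepsilon_0$ implies $\frac12S_0\leq S\leq2S_0$, $|F(q)|\leq\frac12|q|$, and coordinate characteristic speeds at most $2$. Put
\[
\beta(\eta):=\sum_I(1-3w_I)\,\cH\,\|q_I\|_{L^\infty}.
\]
While $\|U\|_{C^1}\leq\varepsilon_0$, the system has three properties.
\begin{itemize}
\item[1.] \emph{The term $\cB U$ can be estimated in two ways.} One has
\begin{equation}\label{two}
|\cB|\leq C\cH\qquad\mbox{and}\qquad \cB U=P^m(U)\partial_mU+\cQ,
\end{equation}
with $P^m$ regular. The inequality follows from $\Phi_I^2/f_I\leq\cH$. The identity is a restatement of the constraints (\ref{ham}) and (\ref{mom}).

\item[2.] \emph{The matrix $\cD$ is dissipative.} For every vector $Y$,
\begin{equation}\label{diss}
\langle S_0\cD Y,Y\rangle\leq0,\qquad \langle S\cD Y,Y\rangle\leq C(1+\beta)|Y|^2 .
\end{equation}
To see this, let $\theta$ be the trace of the $K$-entry of $Y$, and write the scalar part of its $\phi_I$-entry as $\eta f_Iz_I$. In $\langle S_0\cD Y,Y\rangle$, discard the non-positive terms coming from $-2\cH K$ and from the $q$-entries, together with half of the term in $f_I'/f_I$. By (\ref{Hbounds}), (\ref{fdef}) and (\ref{fbounds}), what remains is
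\[
-\cH\theta^2+\sum_I\Big[\eta(b_I-f_I^2)\theta z_I+\tfrac12\eta^2f_If_I'z_I^2\Big]\leq-\frac1{M\eta}\sum_I\big(\theta^2+\theta z_I+\tfrac12z_I^2\big)\leq0 .
\]
When $S_0$ is replaced by $S\geq\frac12S_0$, the half of the $f_I'/f_I$ term that was used is still available. The other terms change by at most $C\sum_I|q_I|\big(f_I+(1-3w_I)\cH\big)|Y|^2\leq C(1+\beta)|Y|^2$.

\item[3.] \emph{The function $\beta$ is integrable.} Along a solution starting at any $\eta_0>0$,
\begin{equation}\label{beta}
\int_{\eta_0}^\eta\beta\leq C,\qquad |S'|\leq C(1+\beta).
\end{equation}
Indeed, by (\ref{euler}), $q'$ differs from $-(1-3w)\cH q$ by at most $\gamma|q|+C$, where $\gamma:=\frac12(1-3w)\cH\geq0$. This gives the bound on $S'$. It also gives $\|q\|_{L^\infty}\leq y$, where $y'=-\gamma y+C$ and $y(\eta_0)=\|q(\eta_0)\|_{L^\infty}$. Integrating the equation for $y$ over an interval of length at most $1$ yields $\int\gamma y\leq y(\eta_0)+C$.
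\end{itemize}

\subsection{A Bound Valid for All Epochs}

\begin{proposition}
There is an integer $d$ with the following property. Let $U$ be a smooth solution of (\ref{sys}) on $[\eta_0,\eta_2]\times\tor$, where $0<\eta_0<\eta_2<\eta_1$, which satisfies the identity in (\ref{two}) and $\|U\|_{C^1}\leq\varepsilon_0$. Then for every integer $p\geq1$,
\begin{equation}\label{apriori}
\|U(\eta)\|_{C^p}\leq C_p\,\|U(\eta_0)\|_{H^{p+d+2}},
\end{equation}
where $C_p$ depends only on $p$ and the $w_I$.
\end{proposition}

\begin{proof}
Let $\Delta_j$, $j\geq0$, be Littlewood-Paley projections to wavenumbers of order $2^j$, with $\Delta_0$ including the constant mode, and let $\|\cdot\|$ denote the $L^2$ norm. The following standard estimates will be used, for integers $\sigma\geq1$ and smooth $G$ with $G(0)=0$:
\begin{align}
\|G(v)\|_{H^\sigma}&\leq C\|v\|_{H^\sigma},\label{moser}\\
2^{j\sigma}\|[\Delta_j,A]\partial v\|&\leq C\big(\|\partial A\|_{L^\infty}\|v\|_{H^\sigma}+\|\partial v\|_{L^\infty}\|\partial A\|_{H^{\sigma-1}}\big),\label{com2}\\
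\|[\Delta_j,A]\partial v\|&\leq C\|\partial A\|_{L^\infty}\|v\| .\label{com1}
\end{align}
For the first two see chapter 2 of Ref.\ \cite{BCD}. The third follows by integrating by parts against the kernel of $\Delta_j$. The constant in (\ref{moser}) depends on a bound for $\|v\|_{L^\infty}$, and a factor $\|v\|_{L^\infty}$ is gained if $G$ vanishes to second order. The same holds with $C^\sigma$ in place of $H^\sigma$.

\emph{The weights.} Let $c\geq1$ be a constant, to be fixed below independently of $p$. Choose $d$ with $2^d\geq e^{6c}$, put $s:=p+d+2$, and define
\[
\omega_j(\eta):=2^{js}\exp\Big(-c\int_{\eta_0}^\eta\min(2^j,\cH)\Big).
\]
The difference $\min(2^{j+1},\cH)-\min(2^j,\cH)$ lies between $0$ and $2^j$ and vanishes unless $\cH>2^j$. By (\ref{weak}), its integral is at most $6$. Hence
\begin{equation}\label{slow}
2\leq2^{s-d}\leq\frac{\omega_{j+1}}{\omega_j}\leq2^s,\qquad\qquad \omega_j\geq e^{-c}\,2^{j(p+2)}.
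\end{equation}
Let $E_j^2:=\int_\tor\langle S\Delta_jU,\Delta_jU\rangle$, so that $E_j$ is comparable to $\|\Delta_jU\|$, and let $X:=\sup_j\omega_jE_j$.

\emph{The nonlinear terms.} Fix $j$, and split $U$ into $U_<:=\sum_{i\leq j}\Delta_iU$ and $U_>:=U-U_<$. Summing geometric series with the help of (\ref{slow}) gives
\begin{equation}\label{split}
\|U_>\|+2^{-j(s+1)}\|U_<\|_{H^{s+1}}\leq C_s\,X/\omega_j .
\end{equation}
Also, $\|U_<\|_{C^1}\leq C\varepsilon_0$. Write $\cQ(U)=\cQ(U_<)+[\cQ(U)-\cQ(U_<)]$. The bracket is at most $C\|U_>\|$ in $L^2$, and $\|\Delta_j\cQ(U_<)\|\leq C_s2^{-j(s+1)}\|U_<\|_{H^{s+1}}$ by (\ref{moser}). The same argument applied to $F(q_I)$ gains a factor $\|q_I\|_{L^\infty}$. Since $f_Iq_I$ is part of $U$, it follows that
\begin{equation}\label{nl1}
\|\Delta_j\cQ\|+\|\Delta_j\cN\|\leq C_s(1+\beta)X/\omega_j .
\end{equation}
For any regular $A$,
\[
[\Delta_j,A(U)]\partial U=[\Delta_j,A(U)]\partial U_>+[\Delta_j,A(U)-A(U_<)]\partial U_<+[\Delta_j,A(U_<)]\partial U_< .
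\]
The first term is controlled by (\ref{com1}). The second is at most $C\|U_>\|\,\|\partial U_<\|_{L^\infty}$. The third is controlled by (\ref{com2}) and (\ref{moser}) with $\sigma=s+1$. By (\ref{split}), therefore,
\begin{equation}\label{nl2}
\|[\Delta_j,A(U)]\partial U\|\leq C_s\,X/\omega_j .
\end{equation}

\emph{The term $\cB U$.} When $\cH\leq2^j$, use the inequality in (\ref{two}). When $\cH>2^j$, use the identity, which gives
\[
\Delta_j\cB U=P^m\partial_m\Delta_jU+[\Delta_j,P^m]\partial_mU+\Delta_j\cQ,
\]
together with $\|\partial\Delta_jU\|\leq C2^j\|\Delta_jU\|$. In both cases
\begin{equation}\label{Best}
\|\Delta_j\cB U\|\leq C\min(2^j,\cH)\,E_j+C_s\,X/\omega_j,
\end{equation}
and the first constant does not depend on $s$ or $c$.

\emph{The energy inequality.} Apply $\Delta_j$ to (\ref{sys}), pair with $S\Delta_jU$ and integrate by parts. By (\ref{diss}), (\ref{beta}) and (\ref{nl1})--(\ref{Best}),
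\[
E_j'\leq c\,\min(2^j,\cH)\,E_j+C_s(1+\beta)X/\omega_j,
\]
provided $c$ is a large enough multiple of the first constant in (\ref{Best}). This fixes $c$. The first term cancels against the derivative of the weight, so $(\omega_jE_j)'\leq C_s(1+\beta)X$. Integrate, take the supremum over $j$, and apply Gr\"onwall's inequality with (\ref{beta}). The result is $X(\eta)\leq C_sX(\eta_0)\leq C_s\|U(\eta_0)\|_{H^s}$. Finally, Bernstein's inequality and (\ref{slow}) give
\[
\|U\|_{C^p}\leq C_p\sum_j2^{j(p+3/2)}E_j\leq C_pX. \qedhere
\]
\end{proof}

\subsection{Starting at the Big Bang}\label{bang}

\noindent Put $N:=d+7$, and let $h_0$ be a smooth metric on $\tor$ with $\|h_0-\delta\|_{C^N}\leq C\kappa$. Choose $\eta_0$ so small that $\Phi^2\geq\frac12\cH^2\geq1/2\eta_0^2$ at $\eta_0$, and prescribe there
\begin{equation}\label{data}
h=h_0,\qquad K=0,\qquad q_I=0,\qquad e^{(1+w_I)\zeta_I}=1+\frac{R(h_0)}{6\Phi^2},
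\end{equation}
with the frame given by the matrix $h_0^{-1/2}$. These data satisfy both constraints exactly. As $\eta_0\to0$, $U(\eta_0)$ stays bounded in every Sobolev space, with $\|U(\eta_0)\|_{H^{d+5}}\leq C\kappa$. The part $V:=(K,\phi_1,\dots,\phi_M)$ is $O(\eta_0)$ in every $C^p$, with $\|V(\eta_0)\|_{C^2}\leq C\kappa\eta_0$.

By the theory of symmetric hyperbolic systems \cite{Kato}, Eq.\ (\ref{sys}) has a unique smooth solution with these data. It persists while $\|U\|_{C^1}$ is bounded, and on compact subintervals of its lifespan it depends continuously on the data.

This solution preserves the constraints, including the condition that $n$ is the connection of the frame. To see this, suppose first that $h_0$ is analytic. The Cauchy-Kovalevskaya theorem solves (\ref{adm}) and the fluid equations near $\eta_0$. The contracted Bianchi identity gives a homogeneous linear first-order system for the violations of (\ref{ham}) and (\ref{mom}), so these vanish by analytic uniqueness. The resulting Einstein solution satisfies (\ref{sys}) and hence coincides with $U$ near $\eta_0$. Now a smooth solution of an analytic symmetrizable hyperbolic system with analytic data stays analytic for as long as it stays smooth \cite{AM}. The constraints therefore hold throughout the lifespan, by analytic continuation. For smooth $h_0$, approximate by trigonometric polynomials in (\ref{data}) and use continuous dependence.

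The proposition now applies. With $p=3$, it gives $\|U\|_{C^3}\leq C\kappa$ for as long as $\|U\|_{C^1}\leq\varepsilon_0$. If $\kappa_0$ is small, then $C\kappa<\varepsilon_0/2$, so by continuity the solution exists on all of $[\eta_0,\eta_1)$. By (\ref{apriori}), every $C^p$ norm is bounded there independently of $\eta_0$.

These bounds can be improved by spending one more derivative. The matrix $\cD$ acts only on $V$, and inserting the identity (\ref{two}) into (\ref{sys}) gives
\begin{equation}\label{ode}
U'=\cD U+\cN+\cF,\qquad \cF:=(P^m-A^m)\partial_mU+\cQ .
\end{equation}
Here $\cF$ is bounded in every $C^p$, with $\|\cF\|_{C^2}\leq C\kappa$, while $\|\cN\|_{C^p}\leq C_p\beta\|V\|_{C^p}$. The propagator of $\cD$ commutes with spatial derivatives and, by (\ref{diss}), is a contraction in the $S_0$ norm. Duhamel's formula, Gr\"onwall's inequality and (\ref{beta}) then give, uniformly in $\eta_0$,
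\begin{equation}\label{Vbound}
\|V(\eta)\|_{C^2}\leq C\kappa\eta,\qquad\qquad \|V(\eta)\|_{C^p}=O(\eta)\quad\mbox{for every }p .
\end{equation}
By (\ref{eeq}) and (\ref{fbounds}), the quantities $h-h_0$, $\zeta_I$ and $q_I$ are consequently $O(\eta^2)$ in every $C^p$, and at most $C\kappa\eta^2$ in $C^2$.

Let $\eta_0\to0$. Equation (\ref{sys}) bounds all time derivatives on compact subintervals of $(0,\eta_1)$, so by the Arzel\`a-Ascoli theorem a subsequence converges there with all derivatives. The limit is a solution that starts isotropically from $h_0$ and satisfies (\ref{main1}). In Eq.\ (\ref{Omega}) one then has $R(h)=6k+O(\kappa\eta^2)$ with $k=O(\kappa)$, $|K^\circ|^2=O(\kappa^2\eta^2)$ and $\tr K/\cH=O(\kappa\eta^2)$. This proves (\ref{main2}).

\subsection{Uniqueness and Arbitrary Topology}\label{glue}

\noindent Let $B_r$ denote the coordinate ball of radius $r$, and let $U$ be a solution as just constructed. Suppose that $\tilde U$ is any solution over $B_4$ that starts isotropically from the same metric. Then the two agree over $B_1$ for all $\eta<\eta_1$ at which both are defined.

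To prove this, give them the same initial frame. By feature (iii) of section \ref{setup} and (\ref{fbounds}), the difference $Y:=U-\tilde U$ tends to zero in every $C^p(\bar B_3)$. For small $\eta$ one has $\cH\leq3/\eta$, so that $\cN$ is itself regular there. Subtracting the two copies of (\ref{ode}) gives
\[
\|Y(\eta)\|_{C^p(\bar B_3)}\leq C_p\int_0^\eta\|Y\|_{C^{p+1}(\bar B_3)},
\]
where the constants may now depend on the two solutions. By iteration, $Y$ vanishes faster than any power of $\eta$. Next subtract the two copies of (\ref{sys}), keeping the principal coefficients of $U$, and let $\mathcal E$ be the integral of $\langle S(U)Y,Y\rangle$ over $B_{3-2\eta}$. The boundary flux has a favourable sign, since the characteristic speeds are at most $2$. Hence $\mathcal E'\leq C\mathcal E/\eta$ up to any fixed time at which both solutions exist. The function $\eta^{-C}\mathcal E$ is thus non-increasing and tends to zero as $\eta\to0$, so $Y=0$.

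Now let $(\Sigma,h_0)$ be as in the theorem. For $x\in\Sigma$, pull $h_0$ back by the exponential map to $B_9\subset T_x\Sigma$. For small $\kappa_0$ this map is a local diffeomorphism. The standard estimates in normal coordinates \cite{Eichhorn}, obtained by differentiating the Jacobi equation, give $\|\exp_x^*h_0-\delta\|_{C^N(B_9)}\leq C\kappa$; the factor $\kappa$ arises because every source term contains the curvature or one of its first $N$ derivatives. Interpolate to $\delta$ outside $B_8$ to obtain a metric on $\tor$. This is permissible because $h_0$ is subject to no constraint equation. Subsection \ref{bang} then provides a solution, to be called the $x$-solution. Define $(h,\zeta_I,q_I)$ at $(\eta,x)$ to be its value at the origin.

These values fit together. Let $y=\exp_x(v)$ with $v\in B_1$. The exponential map of $\exp_x^*h_0$ at $v$ gives a local isometry from $(B_4,\exp_y^*h_0)$ into $(B_8,\exp_x^*h_0)$. By the uniqueness just proved, the pullback of the $x$-solution agrees with the $y$-solution over $B_1$. Near $x$, the fields on $\Sigma$ are therefore the image of the $x$-solution under $\exp_x$. They are smooth, solve the field equations, start isotropically from $h_0$, and obey (\ref{main1}) and (\ref{main2}). Any other such solution, pulled back by $\exp_x$, also agrees with the $x$-solution. This proves uniqueness on $\Sigma$.

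\subsection{The Two Ends of Time}

\noindent Suppose that $\eta_\infty\leq1$. The solution then covers all proper times, since $\tau=\int da/\cH$ diverges. For small $\kappa_0$, the operator $\cH\mathbf 1+K$ is positive, so $d\tau/d\lambda$ is non-increasing along every future-directed causal geodesic with affine parameter $\lambda$. Since $h$ is uniformly equivalent to the complete metric $h_0$, such a geodesic stays in a compact set while $\tau$ is bounded. It can thus be continued until $\tau\to\infty$, which requires $\lambda\to\infty$.

At the other end, (\ref{adm}) and (\ref{Vbound}) show that $K'$ is bounded as $\eta\to0$. The curvature of $\hat g$, and with it the Weyl tensor $C^a{}_{bcd}$, is therefore bounded at the Big Bang.

If only dust and radiation are present, then $\cN=0$. Moreover, Eq.\ (\ref{clock}) gives $a''=\frac{4\pi}3m_{\mathrm{dust}}+\frac23\Lambda a^3$, so $a$ is analytic at $\eta=0$. Its zero there is simple if there is radiation and double otherwise. It follows that $\eta\cH$, $\eta^2\Phi_I^2$ and $\eta f_I$ are smooth up to $\eta=0$, and hence so are $\eta\cD$ and the coefficients of $\cF$. Let $\cD_0:=\lim_{\eta\to0}\eta\cD$, which is dissipative, and let $\tilde\cF$ be the $V$-part of $\cF+(\cD-\cD_0/\eta)U$. Then
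\[
\frac{V(\eta)}\eta=\int_0^1t^{-\cD_0}\,\tilde\cF(t\eta)\,dt,
\]
where $t^{-\cD_0}$ is bounded. If $U$ and its spatial derivatives are $C^r$ in $\eta$ up to $\eta=0$, the same is thus true of $V/\eta$, and by (\ref{ode}) of $U'$. By induction on $r$, $U$ is smooth up to $\eta=0$. This completes the proof of the theorem.

\section{Epilogue}

\noindent The question in the title has a negative answer. An isotropic beginning and a large value of $\alpha$ suffice to keep a universe nearly flat from the Big Bang to future infinity, whatever its topology and initial shape. The FLRW conservation law survives in the approximate form (\ref{main2}), one worldline at a time. The same two conditions keep the densities uniform to order $\alpha^{-1/3}$ across all of space, although light never covers more than a fraction of order $\alpha^{-1/6}$ of the curvature radius. Holman's view that the flatness and horizon issues have a common origin thus extends to an infinite-dimensional class of exact solutions. For this purpose the initial Weyl curvature does not have to vanish.

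The result has definite limits. The constants $N$ and $\alpha_0$ have not been evaluated, so no claim is made that the observational bound on $\alpha$ quoted in Ref.\ \cite{Holman} exceeds the threshold. The derivative bounds (\ref{hyp}) exclude the small-scale irregularities from which galaxies form, so the theorem concerns idealized large-scale models. The restriction $w_I\leq1/3$ is essential to (\ref{beta}), and stiffer fluids are known to develop extreme tilt at late times \cite{Tilt}. Finally, nothing here explains why the Big Bang should have been isotropic, or why $\alpha$ should be large. What has been shown is that, given these two conditions, near-flatness needs no further explanation.

\end{document}
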